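\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{\bf A gradient inequality on the Nehari--Pankov set and ground states of
asymptotically periodic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ground states of
$$
 -\Delta u+V(x)u=f(x,u),\qquad u\in H^1(\R^N),
$$
when $V$ and $f$ are periodic or asymptotically periodic in $x$, zero lies outside the
spectrum of the periodic part of $-\Delta+V$, and $f(x,t)/|t|$ is merely non-decreasing.
We give a short, self-contained proof of Tang's theorems that the infimum $m$ of the energy
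$\Phi$ on the Nehari--Pankov set is attained by a solution. The proof rests on the inequality
$$
 (2m-\Phi(u))\,\|\Phi'(u)\|^2\le(\Phi(u)-m)\,\|u^+\|^2,
$$
which holds at every point of that set and follows from a single gradient step. It permits
direct minimization, with no linking theorem, deformation, Ekeland principle or nonsmooth
analysis. In the asymptotically periodic case it also removes a strict positivity hypothesis.
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{SP}
 -\Delta u+V(x)u=f(x,u),\qquad u\in H^1(\R^N).
\end{equation}
Below, ``periodic'' means $1$-periodic in each of $x_1,\dots,x_N$. The potential satisfies
one of the following conditions.
\begin{itemize}
\item[(V)] $V=V_0$, where $V_0\in C(\R^N)$ is periodic and $0\notin\sigma(-\Delta+V_0)$.
\item[(V$'$)] $V=V_0+V_1$, where $V_0$ is as in (V), $V_1\in C(\R^N)$, $V_1\le0$,
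$V_1(x)\to0$ as $|x|\to\infty$, and
$$
 \theta:=\sup_{\R^N}(-V_1)<\Pi_0:=\inf[\sigma(-\Delta+V_0)\cap(0,\infty)].
$$
\end{itemize}
These are (V0)--(V1) and (V0$'$)--(V1$'$) of \cite{Ta}.\footnote{In \cite{Ta} the gap
condition is written as $\sup[\sigma\cap(-\infty,0)]<0<\inf[\sigma\cap(0,\infty)]$. This is
equivalent to $0\notin\sigma$, because a Schr\"odinger operator with a bounded periodic
potential has no eigenvalues \cite{Th,Ku}, hence no isolated points in its spectrum.}
Put $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ otherwise. We always require:
\begin{itemize}
\item[(F0)] $f$ is continuous, and $|f(x,t)|\le C_0(1+|t|^{p-1})$ for some $C_0>0$ and
$p\in(2,2^*)$;
\item[(F1)] $f(x,t)/t\to0$ as $t\to0$, uniformly in $x$.
\end{itemize}

We recall the usual variational setting (see \cite{KS,SW,Wi}). Let $E=H^1(\R^N)$ and
$\mathcal A_0=-\Delta+V_0$. The positive and negative parts of the spectrum of $\mathcal A_0$
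give a splitting $E=E^+\oplus E^-$, $u=u^++u^-$, where $E^-=\{0\}$ is allowed. The splitting
is orthogonal for the inner product
$(u,v)=(|\mathcal A_0|^{1/2}u,|\mathcal A_0|^{1/2}v)_{L^2}$, whose norm $\|\cdot\|$ is
equivalent to that of $H^1(\R^N)$. With $\|\cdot\|_s$ denoting the $L^s$ norm, we have
$\|u\|^2\ge\Pi_0\|u\|_2^2$ on $E^+$, and
$$
 B(u,v):=\int_{\R^N}(\nabla u\cdot\nabla v+V_0(x)uv)\dx=(u^+,v^+)-(u^-,v^-).
$$
The translations $T_ku=u(\cdot+k)$, $k\in\Z^N$, commute with $\mathcal A_0$. They are
therefore isometries of $E$ which commute with $u\mapsto u^\pm$.

Write $F(x,t)=\int_0^tf(x,s)\,\mathrm{d}s$. The solutions of \eqref{SP} are the critical
points of the $C^1$ functional
$$
 \Phi(u)=\frac12\int_{\R^N}(|\nabla u|^2+V(x)u^2)\dx-\int_{\R^N}F(x,u)\dx .
$$
Following Pankov \cite{Pa}, define
$$
 \cN=\{u\in E\setminus E^-:\ \langle\Phi'(u),u\rangle=\langle\Phi'(u),w\rangle=0
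 \ \ \forall\,w\in E^-\},\qquad m=\inf_{\cN}\Phi .
$$
In \cite{Ta} this set is called $\cN^-$ under (V) and $\cN^0$ under (V$'$). Extending results
of Pankov \cite{Pa} and of Li, Wang and Zeng \cite{LWZ}, Szulkin and Weth obtained the
following theorem.

\begin{theorem}[\cite{SW}]
Let {\rm(V), (F0), (F1)} hold, together with
\begin{itemize}
\item[\rm(F2)] $f$ is periodic in $x$;
\item[\rm(SQ)] $|F(x,t)|/t^2\to\infty$ as $|t|\to\infty$, uniformly in $x$;
\item[\rm(Ne)] $f(x,t)/|t|$ is strictly increasing in $t$ on $(-\infty,0)\cup(0,\infty)$.
\end{itemize}
Then $m>0$, and $m$ is attained on $\cN$ by a solution of \eqref{SP}.
\end{theorem}

Their proof uses the fact that, under (Ne), each half-space
$$
 \hat E(u)=\{tu+w:\ t\ge0,\ w\in E^-\}=\hat E(u^+),\qquad u\notin E^-,
$$
contains exactly one point of $\cN$. Uniqueness can fail under the weaker condition
\begin{itemize}
\item[(WN)] $f(x,t)/|t|$ is non-decreasing in $t$ on $(-\infty,0)\cup(0,\infty)$.
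\end{itemize}
Under (WN), Liu \cite{Liu} found a solution of least energy among the nontrivial solutions.
To reach the level $m$, the main difficulty is to produce almost critical points with the
right energy, and this has been done in three ways. Tang \cite{Ta} applies the generalized
linking theorem of \cite{KS,LS} to a sequence of linking sets and extracts a diagonal
sequence. Mederski \cite{Me} proves a linking theorem adapted to $\cN$, using a deformation
in a weak topology and the degree of \cite{KS}. De Paiva, Kryszewski and Szulkin \cite{PKS}
show that $\hat E(u)\cap\cN$ is a point or a segment and that $u\mapsto\max_{\hat E(u)}\Phi$
is locally Lipschitz, and then combine Ekeland's principle with Clarke's subdifferential.
The last two papers treat the periodic case. More recently, Mederski and Zeng
\cite[Appendix]{MZ} gave an abstract criterion for a constrained minimizer to be critical,
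and applied it in the setting of \cite{SW}.

We show that no such construction is needed, because \emph{every} minimizing sequence in
$\cN$ is already a Palais--Smale sequence. The reason is the inequality
\begin{equation}\label{key}
 (2m-\Phi(u))\,\|\Phi'(u)\|^2\le(\Phi(u)-m)\,\|u^+\|^2\qquad\forall\,u\in\cN ,
\end{equation}
which we obtain by comparing $u$ with any point of $\cN$ in $\hat E(u-\nabla\Phi(u))$.
The rest of the proof uses only weak compactness, the Sobolev and Rellich theorems, and the
convergence theorems of integration theory. Our first result is Theorem 1.2 of \cite{Ta},
in which (SQ) is relaxed to
\begin{itemize}
\item[(F3)] $|F(x,t)|/t^2\to\infty$ as $|t|\to\infty$, for a.e.\ $x$.
\end{itemize}

\begin{theorem}\label{T2}
Under {\rm(V), (F0), (F1), (F2), (F3)} and {\rm(WN)}, there is a solution $u_0\in\cN$ of
\eqref{SP} with $\Phi(u_0)=m>0$.
\end{theorem}

For the asymptotically periodic problem, (F2) and (F3) are replaced as follows.
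\begin{itemize}
\item[(F2$'$)] $f=f_0+f_1$ with $f_0,f_1$ continuous, $f_0$ is periodic in $x$ and satisfies
(WN), and
$$
 0\le tf_1(x,t)\le a(x)(|t|^2+|t|^p),
$$
where $a\in C(\R^N)$ and $a(x)\to0$ as $|x|\to\infty$.
\item[(F3$'$)] $F_0(x,t):=\int_0^tf_0(x,s)\,\mathrm{d}s$ satisfies (F3).
\end{itemize}

\begin{theorem}\label{T3}
Under {\rm(V$'$), (F0), (F1), (F2$'$), (F3$'$)} and {\rm(WN)}, there is a solution
$u_0\in\cN$ of \eqref{SP} with $\Phi(u_0)=m>0$.
\end{theorem}

Condition (F2$'$) gives $F_0(x,t)=\lim_{k\in\Z^N,\,|k|\to\infty}F(x+k,t)$, so (SQ) implies
(F3$'$). Thus Theorem \ref{T3} contains Theorem 1.3 of \cite{Ta}. That theorem assumes (SQ),
and also that $-V_1(x)t^2+F(x,t)-F_0(x,t)>0$ for $|x|<1+\sqrt N$ and $t\ne0$. We do not need
the latter assumption.

To our knowledge \eqref{key} is new, but the other ingredients are not. The pointwise
inequality behind Lemma \ref{L1} is due to \cite{SW} under (Ne) and appears in
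\cite{Liu,Ta,Me,PKS} under (WN). Those papers apply it to increments in $E^-$, and our
observation is that it should also be applied to an increment along the gradient, which lies
in $E^+$. A gradient step followed by a return to the constraint is a familiar device in
numerical methods \cite{LZ,CLXY}. Lemmas \ref{L3}, \ref{L4}, \ref{L6} and \ref{L7} are
condensed forms of arguments in \cite{Lio,SW,Ta}, and the comparison with the periodic
functional in Section 4 follows \cite{Ta}. All of these steps are proved here.

Section 2 establishes \eqref{key} and describes minimizing sequences. Theorem \ref{T2} is
deduced in Section 3, and Theorem \ref{T3} in Section 4.

\section{Preliminaries}

Throughout this section the hypotheses of Theorem \ref{T3} are in force. They include those
of Theorem \ref{T2}, by taking $V_1=0$ and $f_1=0$. We absorb $V_1$ into the nonlinearity by
setting
$$
 g(x,t)=f(x,t)-V_1(x)t,\qquad G(x,t)=\int_0^tg(x,s)\,\mathrm{d}s .
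$$
Then $\Phi$ and its periodic counterpart $\Phi_0$ are
$$
 \Phi(u)=\frac12B(u,u)-\int_{\R^N}G(x,u)\dx,\qquad
 \Phi_0(u)=\frac12B(u,u)-\int_{\R^N}F_0(x,u)\dx .
$$
By (F0) and (F1), for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{growth}
 |g(x,t)|\le(\theta+\varepsilon)|t|+C_\varepsilon|t|^{p-1}.
\end{equation}
By (F1), (WN) and $V_1\le0$,
\begin{equation}\label{mono}
 g(x,t)/t\ \text{ is nonnegative, and non-decreasing in $|t|$ on each half-line.}
\end{equation}
By (V$'$) and (F2$'$),
\begin{equation}\label{lim}
 g(x+k,t)\to f_0(x,t)\quad\text{locally uniformly as }|k|\to\infty,\ k\in\Z^N .
\end{equation}
Hence $f_0$ also satisfies \eqref{growth} and \eqref{mono}. Since $tf_1\ge0$ and $V_1\le0$,
we get $0\le F_0\le G$, and so
\begin{equation}\label{up}
 \Phi(u)\le\Phi_0(u)\le\tfrac12\left(\|u^+\|^2-\|u^-\|^2\right)\qquad\forall\,u\in E.
\end{equation}
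Finally, \eqref{growth} with $\theta+\varepsilon<\Pi_0$ gives constants $\alpha,C>0$ such that
\begin{equation}\label{low}
 \Phi(v)\ge\alpha\|v\|^2-C\|v\|_p^p\qquad\forall\,v\in E^+ .
\end{equation}

\begin{lemma}\label{L1}
For all $u,y\in E$ and $t\ge0$,
\begin{equation}\label{ineq}
 \Phi(tu+y)\le\Phi(u)+\frac{t^2-1}{2}\langle\Phi'(u),u\rangle+t\langle\Phi'(u),y\rangle
 +\frac12B(y,y).
\end{equation}
The same is true for $\Phi_0$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{pt}
 G(x,\eta)-G(x,\xi)\ge g(x,\xi)\Big(t\eta-\frac{1+t^2}{2}\,\xi\Big)
 \qquad\forall\,\xi,\eta\in\R .
\end{equation}
For $\xi=0$ this says that $G\ge0$. Let $\xi>0$, and put $q=g(x,\xi)/\xi\ge0$ and
$\eta_+=\max\{\eta,0\}$. By \eqref{mono}, $g(x,s)\le qs$ on $[0,\xi]$ and $g(x,s)\ge qs$ on
$[\xi,\infty)$. Also $G(x,\eta)\ge G(x,\eta_+)$ and $\eta_+^2\ge2t\xi\eta-t^2\xi^2$. Therefore
$$
 G(x,\eta)-G(x,\xi)\ge\int_\xi^{\eta_+}g(x,s)\,\mathrm{d}s\ge\frac q2(\eta_+^2-\xi^2)
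 \ge\frac q2\left(2t\xi\eta-(1+t^2)\xi^2\right),
$$
which is \eqref{pt}. The case $\xi<0$ follows on replacing $g(x,s)$ by $-g(x,-s)$.

Taking $\xi=u(x)$ and $\eta=tu(x)+y(x)$ in \eqref{pt} gives
$$
 \int_{\R^N}[G(x,tu+y)-G(x,u)]\dx\ge\int_{\R^N}g(x,u)\Big(\frac{t^2-1}{2}\,u+ty\Big)\dx .
$$
Subtracting this from the identity
$$
 \frac12B(tu+y,tu+y)-\frac12B(u,u)=B\Big(u,\frac{t^2-1}{2}\,u+ty\Big)+\frac12B(y,y)
$$
yields \eqref{ineq}. The argument applies to $\Phi_0$ because $f_0$ satisfies \eqref{mono}.
\end{proof}

\begin{corollary}\label{C2}
Each $u\in\cN$ maximizes $\Phi$ on $\hat E(u)$. Moreover, $m>0$ and $\|u^+\|^2\ge2m$ for all
$u\in\cN$.
\end{corollary}

\begin{proof}
The first statement is \eqref{ineq} with $y\in E^-$. By \eqref{low} and the Sobolev
inequality, there are $\rho,\kappa>0$ with $\Phi\ge\kappa$ on $\{v\in E^+:\|v\|=\rho\}$.
Every $\hat E(u)$ meets this sphere, so $m\ge\kappa$. The last statement follows from
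\eqref{up}.
\end{proof}

\begin{lemma}\label{L3}
Let $\Phi(u_n)\ge0$, $u_n^+\ne0$ and $e_n=u_n^+/\|u_n^+\|$. If $T_{k_n}e_n\wto e\ne0$ for
some $k_n\in\Z^N$, then $\{u_n\}$ is bounded.
\end{lemma}

\begin{proof}
Put $s_n=\|u_n^+\|$ and $v_n=T_{k_n}u_n/s_n$. From $\Phi_0(u_n)\ge\Phi(u_n)\ge0$ and the
periodicity of $F_0$ we get
\begin{equation}\label{bd}
 \|v_n^-\|^2+2\int_{\R^N}\frac{F_0(x,s_nv_n)}{s_n^2}\dx\le1 .
\end{equation}
Thus $\{v_n\}$ is bounded, and it suffices to bound $s_n$. Suppose that $s_n\to\infty$ along a
subsequence. We may assume that $v_n\to v$ weakly and a.e., and then $v^+=e\ne0$. By (F3$'$),
the nonnegative integrand in \eqref{bd} tends to $\infty$ a.e.\ on $\{v\ne0\}$. This
contradicts Fatou's lemma.
\end{proof}

\begin{lemma}\label{L4}
For every $z\in E\setminus E^-$, the set $\hat E(z)\cap\cN$ is nonempty. In particular,
$m<\infty$.
\end{lemma}

\begin{proof}
Let $e=z^+/\|z^+\|$ and $M=\sup_{\hat E(z)}\Phi$. By \eqref{low}, $M\in(0,\infty]$. Choose
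$u_n=s_ne+w_n\in\hat E(z)$ with $0<\Phi(u_n)\to M$. Since $\Phi\le0$ on $E^-$, we have
$s_n>0$, and Lemma \ref{L3} with $k_n=0$ shows that $\{u_n\}$ is bounded. Along a subsequence,
$s_n\to s$, $w_n\wto w$ and $u_n\to u:=se+w$ a.e. Weak lower semicontinuity of the norm and
Fatou's lemma give $\Phi(u)\ge M>0$, so $s>0$. Hence $u$ is a local maximum point of $\Phi$ on
the subspace $\R e\oplus E^-$. Thus $\Phi'(u)$ vanishes on this subspace, and $u\in\cN$.
\end{proof}

We come to the main step.

\begin{lemma}\label{L5}
Inequality \eqref{key} holds. In particular, every minimizer of $\Phi$ on $\cN$ is a critical
point of $\Phi$.
\end{lemma}

\begin{proof}
Let $u\in\cN$, and let $r\in E$ be the gradient of $\Phi$ at $u$, so that
$(r,\cdot)=\Phi'(u)$. By the definition of $\cN$, $r$ is orthogonal to $E^-$ and to $u$. Hence
$$
 r\in E^+,\qquad\|(u-r)^+\|^2=\|u^+\|^2+\|r\|^2>0 .
$$
Lemma \ref{L4} provides $t\ge0$ and $w\in E^-$ such that $v=t(u-r)+w\in\cN$. Applying
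\eqref{ineq} with $y=-tr+w$, we find
$$
 m\le\Phi(v)\le\Phi(u)-t^2\|r\|^2+\frac12\left(t^2\|r\|^2-\|w\|^2\right)
 \le\Phi(u)-\frac{t^2}{2}\|r\|^2 .
$$
On the other hand, $t^2(\|u^+\|^2+\|r\|^2)=\|v^+\|^2\ge2m$ by Corollary \ref{C2}. Therefore
$$
 \Phi(u)-m\ge\frac{m\|r\|^2}{\|u^+\|^2+\|r\|^2},
$$
which is equivalent to \eqref{key}.
\end{proof}

\begin{lemma}\label{L6}
Let $u_n\in\cN$ and $\Phi(u_n)\to m$. After passing to a subsequence, $\Phi'(u_n)\to0$, and
there are $k_n\in\Z^N$ and $\bar u\in E\setminus E^-$ such that $T_{k_n}u_n\to\bar u$ weakly
in $E$ and a.e.
\end{lemma}

\begin{proof}
Put $e_n=u_n^+/\|u_n^+\|$ and fix $R>0$ with $\alpha R^2=m+1$. By Corollary \ref{C2} and
\eqref{low},
$$
 \Phi(u_n)\ge\Phi(Re_n)\ge m+1-CR^p\|e_n\|_p^p ,
$$
so $\liminf\|e_n\|_p>0$. Let $Q=(0,1)^N$. The Sobolev inequality on $Q$ gives
$$
 \|e_n\|_p^p=\sum_{k\in\Z^N}\|T_ke_n\|_{L^p(Q)}^p
 \le C'\,\|e_n\|_{H^1(\R^N)}^2\,\sup_{k\in\Z^N}\|T_ke_n\|_{L^p(Q)}^{p-2}.
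$$
Hence $\liminf\|T_{k_n}e_n\|_{L^p(Q)}>0$ for suitable $k_n\in\Z^N$. Along a subsequence
$T_{k_n}e_n\wto e$, and $e\ne0$ by Rellich's theorem. Now Lemma \ref{L3} shows that $\{u_n\}$
is bounded, and \eqref{key} gives $\Phi'(u_n)\to0$. Along a further subsequence,
$\|u_n^+\|\to s\ge\sqrt{2m}$ and $T_{k_n}u_n\to\bar u$ weakly and a.e. Then
$\bar u^+=se\ne0$.
\end{proof}

\begin{lemma}\label{L7}
In the situation of Lemma \ref{L6}, suppose that $g(x+k_n,t)\to g_*(x,t)$ locally uniformly.
Define $G_*$ and $\Phi_*$ like $G$ and $\Phi$, with $g_*$ in place of $g$. Then
$\Phi_*'(\bar u)=0$ and $\Phi_*(\bar u)\le m$.
\end{lemma}

\begin{proof}
The function $g_*$ is continuous and satisfies \eqref{growth}, so $\Phi_*\in C^1(E,\R)$. Write
$\tilde u_n=T_{k_n}u_n$. For $\varphi\in C_0^\infty(\R^N)$,
$$
 B(\tilde u_n,\varphi)-\int_{\R^N}g(x+k_n,\tilde u_n)\varphi\dx
 =\langle\Phi'(u_n),T_{-k_n}\varphi\rangle\to0 .
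$$
The functions $g(x+k_n,\tilde u_n)$ converge a.e.\ to $g_*(x,\bar u)$. By \eqref{growth}, they
are bounded in $L^{p/(p-1)}(\operatorname{supp}\varphi)$. Vitali's theorem therefore gives
$\langle\Phi_*'(\bar u),\varphi\rangle=0$, and $\Phi_*'(\bar u)=0$ by density.

Next, $H(x,\xi):=\frac12g(x,\xi)\xi-G(x,\xi)$ is nonnegative, by \eqref{pt} with $t=\eta=0$.
Since $\langle\Phi'(u_n),u_n\rangle=0$, Fatou's lemma yields
\begin{align*}
 m=\lim_{n\to\infty}\Phi(u_n)&=\lim_{n\to\infty}\int_{\R^N}H(x+k_n,\tilde u_n)\dx\\
 &\ge\int_{\R^N}\Big[\frac12g_*(x,\bar u)\bar u-G_*(x,\bar u)\Big]\dx
 =\Phi_*(\bar u)-\frac12\langle\Phi_*'(\bar u),\bar u\rangle=\Phi_*(\bar u).\qedhere
\end{align*}
\end{proof}

\section{The periodic case}

\begin{proof}[Proof of Theorem \ref{T2}]
By Corollary \ref{C2} and Lemma \ref{L4}, $0<m<\infty$. Apply Lemma \ref{L6} to a minimizing
sequence in $\cN$. Here $g=f$ is periodic, so Lemma \ref{L7} applies with $\Phi_*=\Phi$ and
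gives $\Phi'(\bar u)=0$ and $\Phi(\bar u)\le m$. Since $\bar u\notin E^-$, we have
$\bar u\in\cN$. Hence $\Phi(\bar u)=m$, and we take $u_0=\bar u$.
\end{proof}

\section{The asymptotically periodic case}

\begin{proof}[Proof of Theorem \ref{T3}]
Again $0<m<\infty$, and we apply Lemma \ref{L6} to a minimizing sequence in $\cN$. After
passing to a subsequence, either $k_n$ is constant or $|k_n|\to\infty$.

\emph{Case 1: $k_n=k$ for all $n$.} Lemma \ref{L7} applies with $g_*(x,t)=g(x+k,t)$, that is,
with $\Phi_*=\Phi\circ T_{-k}$. So $u_0=T_{-k}\bar u\notin E^-$ is a critical point of $\Phi$
with $\Phi(u_0)\le m$. Consequently $u_0\in\cN$ and $\Phi(u_0)=m$.

\emph{Case 2: $|k_n|\to\infty$.} By \eqref{lim}, Lemma \ref{L7} applies with $\Phi_*=\Phi_0$.
Thus $\Phi_0'(\bar u)=0$ and $\Phi_0(\bar u)\le m$. By Lemma \ref{L1} for $\Phi_0$, with
$y\in E^-$, the point $\bar u$ maximizes $\Phi_0$ on $\hat E(\bar u)$. Choose
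$u_0\in\hat E(\bar u)\cap\cN$ by Lemma \ref{L4}. Using \eqref{up}, we obtain
$$
 m\le\Phi(u_0)\le\Phi_0(u_0)\le\Phi_0(\bar u)\le m .
$$
So $u_0$ minimizes $\Phi$ on $\cN$, and by Lemma \ref{L5} it solves \eqref{SP}.
\end{proof}

In \cite{Ta}, the strict positivity hypothesis serves to turn a chain of inequalities like the
last one into a contradiction. With Lemma \ref{L5} available, equality in the chain already
produces the required solution.

\end{document}
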